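\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\om}{\Omega}
\newcommand{\s}{\Sigma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Wb}{\overline{W}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Ph}{Ph}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator*{\colim}{colim}

\title{On phantom maps and Lusternik--Schnirelmann category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a connected nilpotent space with finitely many nonzero homotopy groups, all of them finite. We prove that a map from $K$ to an arbitrary space is a phantom map if and only if it has finite Lusternik--Schnirelmann category. This is a form of the Sullivan conjecture in which category replaces dimension. It extends Zabrodsky's theorem on maps out of Postnikov spaces, and Serre's theorem on the nonvanishing of homotopy groups, to spaces of finite category. We also settle a question of Schwass. For each $n\geq 2$ there is a rationally nontrivial, finite type space of category $n$ that receives no essential phantom maps, and we determine exactly which simply-connected rational homotopy types have a model of category at most $n$ receiving none from finite type domains.
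\end{abstract}

\maketitle

\section{Introduction}

Spaces in this paper have the homotopy type of CW complexes. Apart from function spaces and some auxiliary constructions, they are pointed and connected. We write $X_s$ for the $s$-skeleton of $X$ and $Y^{(s)}$ for the $s$th Postnikov stage of $Y$. A \textbf{phantom map} is a map $X\to Y$ that is nullhomotopic on each $X_s$, or equivalently, that becomes nullhomotopic in each $Y^{(s)}$. Their homotopy classes form the set $\Ph(X,Y)$. A space has \textbf{finite type} if its homotopy and homology groups are finitely generated. It is a \textbf{Postnikov space} if only finitely many of its homotopy groups are nonzero, and it is \textbf{$\pi$-finite} if in addition these groups are finite.

Homotopy and homology groups do not see phantom maps, so one needs indirect ways of recognizing them. The most productive of these comes from Miller's solution of the Sullivan conjecture.

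\begin{thm}[\cite{Miller,Zabrodsky}]\label{thmMZ}
If $G$ is a finite group and $Y$ is finite-dimensional, then $\map_\ast(BG,Y)$ is weakly contractible. If $X$ is a simply-connected Postnikov space of finite type and $Y$ is a finite complex, then $[X,Y]=\Ph(X,Y)$.
\end{thm}

It is natural to ask which property of a finite complex is responsible for this. One candidate is its Lusternik--Schnirelmann category. Recall that $\cat(f)\leq n$ if the domain of $f$ is covered by $n+1$ open sets on which $f$ is nullhomotopic, and that $\cat(Y)=\cat(\id_Y)$. Finite-dimensional complexes have finite category, and the spaces of category at most one are the co-H-spaces. Evidence for this candidate comes from the following theorem, proved by Iriye for suspensions and by Schwass in general. Call $Y$ \textbf{phantom-free} if $\Ph(X,Y)=\ast$ for every $X$ of finite type.

\begin{thm}[\cite{Iriye,Schwass}]\label{thmSchwass}
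A nilpotent, finite type co-H-space with nonzero rational homology in some degree above one is not phantom-free.
\end{thm}

\begin{que}[\cite{Schwass}]\label{queSchwass}
Does the same conclusion hold for finite type spaces of any finite category?
\end{que}

The methods behind Theorem \ref{thmMZ} have been pushed further by Strom \cite{Strom} and by Schwass \cite{SchwassFin}, reaching targets built from finite type wedges of spheres in finitely many cofibrations. These methods show that a function space is contractible, and that cannot happen for all targets of finite category: $\map_\ast(K,\s K)$ is usually not even simply-connected. Our main result shows that on path components, and up to phantom maps, category is nevertheless exactly the right condition.

\begin{thm}\label{thmMain}
Let $K$ be a nilpotent $\pi$-finite space and let $Y$ be any space. A map $f:K\to Y$ is a phantom map if and only if $\cat(f)<\infty$. In particular, every map from $K$ to a space of finite category is a phantom map.
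\end{thm}

The target need not be nilpotent, countable or of finite type. One cannot replace ``phantom'' by ``nullhomotopic'' (Example \ref{exSharp}). In contrast with Miller's theorem, one cannot drop the nilpotence of $K$ either (Example \ref{exGroups}). Two classical theorems on finite complexes now extend to spaces of finite category.

\begin{cor}\label{corZab}
Let $X$ be a nilpotent Postnikov space and suppose $\cat(Y)<\infty$.
\begin{enumerate}[(1)]
\item If the homotopy groups of $X$ are torsion, then every map $X\to Y$ is nullhomotopic on every finite subcomplex.
\item If $X$ and $Y$ are nilpotent of finite type and $\pi_1(X)$ is finite, then $[X,Y]=\Ph(X,Y)$.
\end{enumerate}
\end{cor}

\begin{cor}\label{corSerre}
Suppose $Y$ is simply-connected, $\cat(Y)<\infty$ and $\widetilde H_\ast(Y;\FF_p)\neq0$. Then multiplication by $p$ fails to be bijective on $\pi_i(Y)$ for infinitely many $i$. In particular, a simply-connected Postnikov space of finite category is a rational space.
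\end{cor}

The prototype of Corollary \ref{corSerre} is due to Serre \cite{Serre}. For spaces of finite category \emph{and finite type}, see F\'elix, Halperin, Lemaire and Thomas \cite{FHLT}.

Theorem \ref{thmMain} does not produce essential phantom maps, and in fact the answer to Question \ref{queSchwass} is negative in every category $n\geq2$ (Example \ref{exCounter}). The smallest counterexample is elementary. Our second theorem gives the complete picture for simply-connected spaces: above category one, the only obstruction to being phantom-free is a rational Berstein--Hilton Hopf invariant. Here $G_n(Q)\to Q$ is the $n$th Ganea fibration.

\begin{thm}\label{thmClass}
Let $Q$ be a noncontractible, simply-connected rational space with each $\pi_i(Q)$ finite-dimensional, and let $n\geq1$. The following are equivalent.
\begin{enumerate}[(i)]
\item $Q$ is the rationalization of a simply-connected, finite type, phantom-free space $Y$ with $\cat(Y)\leq n$.
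\item $n\geq2$, and $G_n(Q)\to Q$ has a section $\sigma$ whose Hopf invariant $H_\sigma$ vanishes on $\pi_\ast(Q)$.
\end{enumerate}
These conditions hold whenever $n>\cat(Q)$.
\end{thm}

Both theorems start from Lurie's formulation \cite{Lurie} of Lannes' theory \cite{Lannes}: mapping out of a connected $p$-finite space preserves pushouts of $p$-profinite spaces. For nilpotent targets of finite type, Theorem \ref{thmMain} is a short step from this. For such targets and $K=B(\ZZ/p)^r$ it already follows from Lannes' classification of maps. The main difficulty is that profinite completion can lose information about a general target. We get around this with a cosimplicial substitute for the function space. Polynomial functors show that the substitute preserves pushouts of arbitrary connected spaces, and a lifting argument in free nilpotent groups turns its homology classes into actual nullhomotopies.

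Section \ref{secPrelim} collects background. The cosimplicial tools are developed in Section \ref{secMethods}. Theorem \ref{thmMain} and its corollaries are proved in Section \ref{secMain}, and Theorem \ref{thmClass} in Section \ref{secClass}. Section \ref{secExamples} contains examples.

\section{Preliminaries}\label{secPrelim}

We pass freely between spaces and simplicial sets. Limits and colimits of spaces and chain complexes are meant in the homotopical sense.

\subsection{Background on Phantom Maps}

We use the following facts; see also the survey \cite{Handbook}.

\begin{thm}\label{thmBackground}
\begin{enumerate}[(1)]
\item \cite{GrayMcG} Every phantom map out of $X$ factors through a phantom map $X\to\bigvee_s\s X_s$. In particular, it has category at most one.
\item \cite{BK,McGMoller} Let $X$ and $Y$ be nilpotent of finite type. Then $\Ph(X,Y)=\ast$ if the tower $\{[X,\om Y^{(s)}]\}$ is Mittag-Leffler, and $\Ph(X,Y)$ is uncountable otherwise.
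\item \cite{McGRoit} A simply-connected, finite type space $Y$ is phantom-free if and only if there is a rational equivalence $\prod_\alpha K(\ZZ,m_\alpha)\to\om Y$.
\item \cite{Sullivan,Handbook} Let $Y$ be nilpotent of finite type. A map into $Y^\wedge_p$, or into a space with finite homotopy groups, is nullhomotopic if it is so on every finite subcomplex. A map from a nilpotent finite type space to $Y$ is phantom if it becomes nullhomotopic in $Y^\wedge_p$ for every prime $p$.
\end{enumerate}
\end{thm}

\subsection{Ganea Fibrations and Hopf Invariants}\label{secGanea}

A reference for this material is \cite{CLOT}. The Ganea fibration $G_n(Y)\to Y$ is the fiberwise join of $n+1$ copies of the path fibration. Its fiber is
\[
F_n(Y)\simeq\s^n(\om Y)^{\wedge(n+1)},
\]
and $G_1(Y)\simeq\s\om Y$. A map $f:X\to Y$ lifts to $G_n(Y)$ if and only if $\cat(f)\leq n$. On simply-connected spaces these constructions commute with rationalization, and $F_n$ carries $i$-connected maps to $(i+2n-1)$-connected maps.

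A map $g:\s B\to Y$ has a natural lift $\lambda(g):\s B\to\s\om Y\to G_n(Y)$, obtained by suspending its adjoint. So $[\s B,F_n(Y)]$ is the kernel of $[\s B,G_n(Y)]\to[\s B,Y]$. Given a section $\sigma$ of the Ganea fibration, the \textbf{Hopf invariant} of $g$ \cite{BH,Iwase} is the difference
\[
H_\sigma(g)=\sigma g-\lambda(g)\in[\s B,F_n(Y)].
\]
It is natural in $B$, and it is a homomorphism on $\pi_i(Y)$ for $i\geq2$. Since $F_{n-1}(Y)\to F_n(Y)$ is nullhomotopic, we have the following.

\begin{lem}\label{lemHopfZero}
If $n\geq2$ and $\sigma$ comes from a section of $G_{n-1}(Y)\to Y$, then $H_\sigma=0$.
\end{lem}

\subsection{Function Spaces in $p$-Profinite Homotopy Theory}

Fix a prime $p$ and put $k=\FF_p$. From here through Section \ref{secMain}, chains and cochains have coefficients in $k$ unless others are shown. A space is \textbf{$p$-finite} if it has finitely many components, each a Postnikov space whose homotopy groups are finite $p$-groups. A \textbf{$p$-profinite space} is a pro-object in the $\infty$-category of $p$-finite spaces, and its cochain algebra is the colimit of those of its terms. Every space $A$ has a $p$-profinite completion $\widehat A$, and $C^\ast(\widehat A)\simeq C^\ast(A)$. We need two standard facts; see \cite{Morel} and \cite[Lectures 26--29]{Lurie}.

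\begin{enumerate}[(P1)]
\item A map of $p$-profinite spaces is an equivalence if and only if it is a cohomology isomorphism. A square is a pushout if and only if $C^\ast$ carries it to a pullback.
\item The functor $C^\ast$ carries limits of $p$-profinite spaces to colimits of $E_\infty$-algebras. In particular $C^\ast(\Tot Z^\bullet)\simeq|C^\ast(Z^\bullet)|$ for every cosimplicial $p$-profinite space $Z^\bullet$.
\end{enumerate}

If $K$ is $p$-finite and $Z=\{Z_\alpha\}$ is $p$-profinite, write $Z^K$ for the $p$-profinite space $\{\map(K,Z_\alpha)\}$ of unpointed maps.

\begin{thm}[{\cite[Lectures 28 and 29]{Lurie}}]\label{thmAtomic}
If $K$ is connected and $p$-finite, then $Z\mapsto Z^K$ preserves pushouts of $p$-profinite spaces.
\end{thm}

\begin{proof}
We recall the deduction from Lannes' theory. Call $K$ atomic if the conclusion holds. The space $B\ZZ/p$ is atomic by the Mayer--Vietoris sequence, because $H^\ast(Z^{B\ZZ/p})\cong TH^\ast(Z)$ and Lannes' functor $T$ is exact and commutes with suspension \cite{Lannes,Morel}. Finite products of atomic spaces are atomic. If $K$ is simply-connected, then $K\simeq|(\om K)^\bullet|$, so by (P2) it is atomic whenever $\om K$ is.

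Otherwise there is a fibration $F\to K\to B\ZZ/p$ with $F$ connected, and $Z^K$ is the fiber over the identity of
\[
\big((Z^F)_{h\ZZ/p}\big)^{B\ZZ/p}\longrightarrow(B\ZZ/p)^{B\ZZ/p}.
\]
The Borel construction preserves pushouts by the Serre spectral sequence, and passage to the fiber does so by (P2). Thus $K$ is atomic whenever $F$ is. Now induct on the top degree of $\pi_\ast(K)$, and then on the order of $\pi_1(K)$.
\end{proof}

\section{Cosimplicial Methods in Phantom Map Theory}\label{secMethods}

This section provides the two tools that remove the finite type hypothesis, the Excision Theorem and the Lifting Theorem. We write $\Tot_s$ for the $s$th partial totalization, which is a finite homotopy limit, and $V^\vee$ for the full linear dual of $V$. A tower $\{V_s\}$ is \textbf{pro-zero} if for each $s$ some map $V_t\to V_s$ is zero. For any cosimplicial space $X^\bullet$, (P2) gives
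\begin{equation}\label{eqDual}
H^i\big(\Tot\widehat{X^\bullet}\big)\cong\colim_s\big(H_i\Tot_sC_\ast(X^\bullet)\big)^\vee .
\end{equation}
For the second part of the next lemma, compare Goodwillie \cite{Goodwillie}.

\begin{lem}\label{lemNegative}
A tower of vector spaces $\{V_s\}$ is pro-zero if and only if $\colim V_s^\vee=0$. Consequently $\{H_i\Tot_sC_\ast(X^\bullet)\}_s$ is pro-zero for every cosimplicial space $X^\bullet$ and every $i<0$.
\end{lem}

\begin{proof}
One direction is clear. For the other, suppose the images $I_t$ of $V_t\to V_s$ are all nonzero. Either they stabilize, or there is a linearly independent sequence having a term in every $I_t$. In both cases some functional on $V_s$ is nonzero on every $I_t$, and it survives to the colimit. The last assertion follows from \eqref{eqDual}, whose left side vanishes for $i<0$.
\end{proof}

A functor on vector spaces or on pointed sets is \textbf{polynomial of degree at most $d$} if its $(d+1)$st cross effect $\cro_{d+1}$, formed with respect to direct sum or wedge, vanishes. Polynomial functors with values in vector spaces are closed under subquotients, extensions, tensor products and composition.

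\begin{lem}\label{lemUniform}
Let $\{E_s\}$ be a tower of polynomial functors from $k$-vector spaces, or from pointed sets, to $k$-vector spaces, each commuting with filtered colimits. If $\{E_s(V)\}$ is pro-zero for all finite $V$, then it is pro-zero for all $V$.
\end{lem}

\begin{proof}
We use the notation of the first case. Fix $s$ and let $E_s$ have degree at most $d$. Choose $t$ so that $E_t(k^d)\to E_s(k^d)$ is zero. The image $I$ of $E_t\to E_s$ has degree at most $d$, and $I(k^d)=0$. The spaces $\cro_rI(k,\dots,k)$ with $0\leq r\leq d$ are summands of $I(k^d)$, so these cross effects vanish for all $r$. Hence $I$ vanishes on finite objects, and therefore on all objects.
\end{proof}

Now let $K$ be a connected $p$-finite space, represented by a minimal Kan complex. The set $K[s]$ of its $s$-simplices is finite. For a space $A$ we have Anderson's cosimplicial space $A^{K[\bullet]}$ \cite{Anderson,Shipley}, with $\Tot_sA^{K[\bullet]}\simeq\map(K_s,A)$. Define the $p$-profinite space
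\[
\Phi(A)=\Tot\widehat{A^{K[\bullet]}}.
\]
It matters that we complete \emph{after} forming the powers of $A$. The classes in $H^0\Phi(A)$ are close in spirit to Podkorytov's invariants of finite degree \cite{Podkorytov}. If each $H_i(A)$ is finite, the K\"unneth theorem and (P1) give $\Phi(A)\simeq(\widehat A)^K$. In particular $\Phi(A)\simeq\map(K,A)$ when $A$ is $p$-finite.

\begin{thm}[Excision Theorem]
Let $D=(A_1\leftarrow A_0\to A_2)$ be a diagram of spaces with pushout $A_3$. Suppose that the spaces of $D$ have finite mod $p$ homology in each degree, or that they are connected. Then $\Phi(A_3)$ is the pushout of $\Phi(A_1)\leftarrow\Phi(A_0)\to\Phi(A_2)$.
\end{thm}

\begin{proof}
Call $D$ excisive if the conclusion holds. The first case is Theorem \ref{thmAtomic}. In the second we may take $D$ to be pointed. Let $M^\bullet(D)$ be the total cofiber of the square of cosimplicial chain complexes $C_\ast(A_r^{K[\bullet]})$, $0\leq r\leq3$. By (P1), \eqref{eqDual} and Lemma \ref{lemNegative}, $D$ is excisive if and only if $\{H_i\Tot_sM^\bullet(D)\}_s$ is pro-zero for every $i$.

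\medskip\noindent\textbf{Step I.} Suppose $D$ consists of connected simplicial $k$-vector spaces and linear maps. By the Dold--Kan correspondence, $D$ is a chain complex of representations of the quiver $\bullet\leftarrow\bullet\to\bullet$. The category of these representations has global dimension one, so $D$ is weakly equivalent to its homology, which lies in positive degrees. Every representation is a direct sum of copies of six finite-dimensional ones, as one sees by choosing a basis of the middle space adapted to the two kernels.

Let $U$ be the diagram corresponding to the complex with zero differential and one copy of each of the six in each positive degree. Then $D$ is weakly equivalent to a retract of $V\otimes U$ for some vector space $V$. So it suffices to treat the functors
\[
E_s(V)=H_i\Tot_sM^\bullet(V\otimes U).
\]

These commute with filtered colimits, and we claim they are polynomial. If $B$ is a connected simplicial vector space, then the $r$th cross effect of $V\mapsto H_\ast(V\otimes B)$ is $\widetilde H_\ast(V_1\otimes B)\otimes\dots\otimes\widetilde H_\ast(V_r\otimes B)$, which vanishes below degree $r$. So each homology group of each space in $V\otimes U$ is polynomial in $V$. By the Mayer--Vietoris and K\"unneth theorems, the same holds for the pushout and for finite powers of all four spaces. The functor $E_s$ has a finite filtration by subquotients of such homology groups, which proves the claim.

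For finite $V$ the tower $\{E_s(V)\}$ is pro-zero by the first case of the theorem. Lemma \ref{lemUniform} finishes this step.

\medskip\noindent\textbf{Step II.} Let $D$ be any diagram of pointed connected spaces. Put $RA=k[A]/k[\ast]$, and form the Bousfield--Kan resolution $D\to R^{\bullet+1}D$ \cite{BK}. Write $A_r^t$, $0\leq r\leq3$, for the spaces of $R^{t+1}D$ and their pushout. Each diagram $R^{t+1}D$ is excisive by Step I.

After one more application of $R$, the resolution acquires a natural extra codegeneracy. Since reduced chains commute with pushouts, $H_\ast(A_r)\to H_\ast(A_r^\bullet)$ has an extra codegeneracy for all four values of $r$. So do its tensor powers. It follows that for each finite set $S$ the map
\[
\big|C^\ast\big((A_r^\bullet)^S\big)\big|\longrightarrow C^\ast\big((A_r)^S\big)
\]
is an equivalence. Put $S=K[s]$ and interchange the two realizations to obtain $|C^\ast\Phi(A_r^\bullet)|\simeq C^\ast\Phi(A_r)$. A realization of pullback squares of complexes is a pullback square, so $D$ is excisive.
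\end{proof}

Our second tool uses the mod $p$ lower central series, in the manner of Rector \cite{Rector}. For a group $G$ with lower central series $\gamma_iG$, put $\Gamma_jG=\prod_{ip^a\geq j}(\gamma_iG)^{p^a}$. This is a central series of verbal subgroups whose quotients are $k$-vector spaces. For a pointed set $X$, let $F$ be the free group on $X$ with the basepoint as identity, and put
\[
N_j(X)=F/\Gamma_{j+1}F,\qquad L_j(X)=\Gamma_jF/\Gamma_{j+1}F.
\]
Then $N_1(X)=RX$. Moreover $L_j(X)$ is the degree $j$ part of the free restricted Lie algebra on $RX$. It embeds naturally in $(RX)^{\otimes j}$, so $L_j$ is polynomial. We apply these functors degreewise to pointed simplicial sets.

\begin{thm}[Lifting Theorem]
Let $X^\bullet$ be a pointed cosimplicial space. For all $j\geq1$ and $s\geq0$ there is $t\geq s$ such that every element in the image of $\pi_0\Tot_tRX^\bullet\to\pi_0\Tot_sRX^\bullet$ lifts to $\pi_0\Tot_sN_j(X^\bullet)$.
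\end{thm}

\begin{proof}
The central extensions $L_j\to N_j\to N_{j-1}$ are natural principal fibrations. They give exact sequences, natural in $s$,
\[
\pi_0\Tot_sN_j(X^\bullet)\longrightarrow\pi_0\Tot_sN_{j-1}(X^\bullet)\longrightarrow H_{-1}\Tot_sL_j(X^\bullet).
\]
The theorem follows by induction on $j$ once we know that the towers on the right are pro-zero.

We prove more. Let $L$ be a functor from finite pointed sets to connective chain complexes over $k$, extended to pointed spaces by filtered colimits and realization. Call $L$ good if $\{H_i\Tot_sL(X^\bullet)\}_s$ is pro-zero for all $i<0$. We claim that $L$ is good whenever some cross effect $\cro_{d+1}L$ is acyclic. Good functors are closed under extensions, retracts, suspension, and tensoring with a vector space.

First let $M$ be a connective complex of modules over the symmetric group $\Sigma_d$, and consider
\[
L_M(X)=\big(M\otimes\widetilde C_\ast(X^{\wedge d})\big)_{h\Sigma_d}.
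\]
To show that $L_M$ is good we may, by the transfer, replace $\Sigma_d$ by a Sylow $p$-subgroup $P$. For $M=k$ we then have the reduced chains of the space $(X^{\wedge d})_{hP}$, and this functor is good by Lemma \ref{lemNegative}. Every $kP$-module has a finite filtration with trivial action on the quotients, so we obtain all $M$ with bounded homology. For general $M$, fix $s$ and let $M'=\tau_{\leq s}M$ be the Postnikov truncation. Since $\Tot_s$ lowers connectivity by at most $s$, the map $H_i\Tot_sL_M(X^\bullet)\to H_i\Tot_sL_{M'}(X^\bullet)$ is injective for $i<0$. So the index $t$ that works for $M'$ and $s$ also works for $M$.

Now induct on $d$. If $d=0$, then $L$ is constant and hence good. Otherwise put $M=\cro_dL(S^0,\dots,S^0)$. The functor $\cro_dL$ is additive in each variable, so
\[
\cro_dL(X_1,\dots,X_d)\simeq M\otimes\widetilde C_\ast(X_1\wedge\dots\wedge X_d),
\]
compatibly with permutations. The fold map $X\vee\dots\vee X\to X$ therefore induces a map $L_M\to L$, which is an equivalence on $d$th cross effects. Its cofiber is connective and has acyclic $d$th cross effect, so it is good by induction. Hence $L$ is good.
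\end{proof}

\section{Proof of Theorem \ref{thmMain}}\label{secMain}

Phantom maps have finite category by Theorem \ref{thmBackground}(1), so only the converse is at issue. Until the final step, $K$ is a connected $p$-finite space and $f:K\to Y$ is a map of finite category. Let $q:A\to K$ be the homotopy fiber of $f$, represented by a Kan fibration.

The ring $H^0\Phi(K)$ consists of the functions $\pi_0\map(K,K)\to k$. Let $e$ be the characteristic function of the component of the identity.

\begin{prop}\label{propIdem}
If $Y$ is simply-connected, or if $Y=B\ZZ/p$, then $q^\ast e\neq0$ in $H^0\Phi(A)$.
\end{prop}

\begin{proof}
Call a space $B$ over $K$ negligible if $e$ pulls back to zero in $H^0\Phi(B)$. Any space that maps over $K$ to a negligible space is negligible. Suppose that $A$ is negligible.

Let $A(n)\to K$ be the pullback of $G_n(Y)\to Y$ along $f$. Then $A(0)=A$, and $A(n+1)$ is the pushout of
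\[
A(n)\longleftarrow A(n)\times_KA\longrightarrow A.
\]
If $Y$ is simply-connected these spaces are connected, and if $Y=B\ZZ/p$ they have finite mod $p$ homology in each degree. In both cases the Excision Theorem gives a Mayer--Vietoris sequence of $H^0\Phi(K)$-modules. If the idempotent $e$ annihilates $H^\ast\Phi$ of the three displayed spaces, then it annihilates $H^\ast\Phi(A(n+1))$. So every $A(n)$ is negligible. But $A(n)\to K$ has a section when $n=\cat(f)$. Then $K$ is negligible, which is absurd.
\end{proof}

\begin{lem}\label{lemCover}
The map $f$ lifts to the universal cover of $Y$, and the lift has finite category.
\end{lem}

\begin{proof}
Lifting a map to a connected covering space does not increase its category. Indeed, a nullhomotopy on an open set lifts to a deformation into a discrete fiber, and the inclusion of that fiber is nullhomotopic.

Let $\pi$ be the image of $\pi_1(f)$, a finite $p$-group, and lift $f$ to the cover with fundamental group $\pi$. If $\pi\neq1$, a surjection $\pi\to\ZZ/p$ yields a map $K\to B\ZZ/p$ that has finite category and is onto on $\pi_1$. Its homotopy fiber $A'$ is $p$-finite, so $\Phi(A')\simeq\map(K,A')$. Proposition \ref{propIdem} then says that $A'\to K$ has a homotopy section. This is impossible, since that map is not onto on $\pi_1$. Hence $\pi=1$.
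\end{proof}

We may therefore assume that $Y$ is simply-connected. A section of $q$ would show that $f$ is nullhomotopic, which is too much to expect. The first of the next three propositions provides a substitute, and the other two exploit it. Write $\eta:K\to RK$ for the Hurewicz map.

\begin{prop}\label{propSection}
For all $j\geq1$ and $s\geq0$ there is a pointed map $u:K_s\to N_j(A)$ whose composite with $N_j(A)\to RA\to RK$ is homotopic to $\eta|K_s$.
\end{prop}

\begin{proof}
The identity of $K$ is a point of $\Tot K^{K[\bullet]}$. It determines compatible classes $[\id]\in H_0\Tot_tC_\ast(K^{K[\bullet]})$. We claim that for every $t$ this class lies in the image of
\[
q_\ast:H_0\Tot_tC_\ast(A^{K[\bullet]})\longrightarrow H_0\Tot_tC_\ast(K^{K[\bullet]}).
\]
Let $y$ be a functional that vanishes on the image. By \eqref{eqDual} it defines a class in $H^0\Phi(K)$ with $q^\ast y=0$. Since $ey=y([\id])e$, we get $y([\id])\,q^\ast e=0$. Proposition \ref{propIdem} gives $y([\id])=0$, and the claim follows.

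Pass to reduced chains, noting that $H_0\Tot_t\widetilde C_\ast(X^\bullet)=\pi_0\Tot_tRX^\bullet$. The Lifting Theorem, applied to $X^\bullet=A^{K[\bullet]}$, gives an element of $\pi_0\Tot_sN_j(A^{K[\bullet]})$ whose image in $\pi_0\Tot_sR(K^{K[\bullet]})$ is $[\id]$.

For a finite set $S$, the projections define a map $N_j(A^S)\to N_j(A)^S$, natural in $j$, $A$ and $S$. We obtain a commutative square
\[
\begin{array}{ccc}
\Tot_sN_j(A^{K[\bullet]})&\longrightarrow&\map(K_s,N_j(A))\\
\downarrow&&\downarrow\\
\Tot_sR(K^{K[\bullet]})&\longrightarrow&\map(K_s,RK)
\end{array}
\]
whose bottom arrow sends $[\id]$ to $\eta|K_s$. The image of our element under the top arrow is the required map $u$. Since $N_j(A)$ and $RK$ are connected simplicial groups, the map and the homotopy may be taken to be simplicial and pointed.
\end{proof}

\begin{prop}\label{propNilpotent}
Let $G$ be a connected simplicial group with $\Gamma_{j+1}G=1$, and let $\Wb G$ be its classifying space. If $v:K\to\Wb G$ satisfies $vq\simeq\ast$, then $v$ is a phantom map.
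\end{prop}

\begin{proof}
We induct on $j$, the case $j=0$ being trivial. The subgroup $L=\Gamma_jG$ is a central simplicial vector space. It embeds in a contractible simplicial vector space $WL$ with quotient $\Wb L$. Put $G'=(G\times WL)/L$, with $L$ embedded antidiagonally. Then $\Gamma_{j+1}G'=1$, and the projection $G'\to G/L$ is a weak equivalence. The other projection is a surjective homomorphism $\kappa:G'\to\Wb L$ with kernel $G$. So there is a fiber sequence
\[
G'\xrightarrow{\ \kappa\ }\Wb L\xrightarrow{\ \delta\ }\Wb G\longrightarrow\Wb(G/L).
\]

Fix $s$. By induction $v$ becomes phantom in $\Wb(G/L)$, so $v|K_{s+1}\simeq\delta g$ for some $g:K_{s+1}\to\Wb L$. Now $\delta gq$ is nullhomotopic on $A_{s+1}$ and $\kappa$ is a fibration. Hence there is a pointed map $h:A_{s+1}\to G'$ with $\kappa h=gq$. Extend $h$ and $g$ to homomorphisms $\bar h$ and $\bar g$. The square
\[
\begin{array}{ccc}
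N_j(A_{s+1})&\xrightarrow{\ \bar h\ }&G'\\
\downarrow&&\downarrow{\scriptstyle\kappa}\\
R(K_{s+1})&\xrightarrow{\ \bar g\ }&\Wb L
\end{array}
\]
commutes, because it does so on generators.

For dimensional reasons, the map $u$ of Proposition \ref{propSection} lands in $N_j(A_{s+1})$, and the accompanying homotopy lands in $R(K_{s+1})$. Therefore $g|K_s=\bar g\eta|K_s\simeq\kappa\bar hu$, and so $v|K_s\simeq\delta\kappa\bar hu\simeq\ast$.
\end{proof}

Represent $Y$ by a simplicial set with trivial $1$-skeleton, and let $G$ be its Kan loop group. Then $G$ is degreewise free, $G_0=1$, and $Y\simeq\Wb G$. There are fiber sequences of simply-connected spaces
\[
Z_j\longrightarrow Y\longrightarrow B_j,\qquad Z_j=\Wb(\Gamma_{j+1}G),\quad B_j=\Wb(G/\Gamma_{j+1}G).
\]
The first step in the next proof is known; see \cite[Chapter IV]{BK}.

\begin{prop}\label{propConverge}
A map $K\to Y$ that becomes phantom in every $B_j$ is a phantom map.
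\end{prop}

\begin{proof}
We first show that $H_i(Y)\to\{H_i(B_j)\}_j$ is a pro-isomorphism for all $i$. The group homology $H_i(N_j(S))$ is a polynomial functor of the pointed set $S$, by the Hochschild--Serre spectral sequences of the central series. For $i\leq1$ it agrees with the homology of the free group. For $i\geq2$ and $S$ finite it is pro-zero in $j$, since free pro-$p$ groups have cohomological dimension at most one. By Lemma \ref{lemUniform} it is pro-zero for all $S$. The assertion follows from the spectral sequence that computes the homology of a classifying space from the degreewise group homology.

Next, $\{\widetilde H_i(Z_j)\}_j$ is pro-zero for all $i$. If this holds below degree $i$, then the Serre spectral sequence gives an exact sequence of pro-vector spaces
\[
H_{i+1}(Y)\to\{H_{i+1}(B_j)\}\to\{H_i(Z_j)\}\to H_i(Y)\to\{H_i(B_j)\},
\]
so it holds in degree $i$.

We deduce that multiplication by $p$ is invertible on each pro-group $\{\pi_i(Z_j)\}_j$. Consider any tower $\{Z'_j\}$ of $(i-1)$-connected spaces, $i\geq2$, with pro-zero reduced mod $p$ homology. The Hurewicz theorem and the Bockstein sequence show that $p$ is invertible on $\{\pi_i(Z_j')\}$. On the other hand, for any abelian group $\pi$, multiplication by $p^b$ induces zero on $H_a(K(\pi,i-1))$ for $0<a<p^b$. This is because it induces the $p^b$th convolution power of the identity of a connected Hopf algebra over $\FF_p$. So the tower $\{K(\pi_i(Z_j'),i-1)\}$ has pro-zero reduced homology. By the Serre spectral sequence, so does the tower of $i$-connected covers $Z'_j\langle i\rangle$. The assertion follows by induction on $i$.

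The reduced integral homology groups of $K$ are finite $p$-groups. Hence $p$ acts both nilpotently and invertibly on $\{H^i(K;\pi_i(Z_j))\}_j$, and this tower is pro-zero. Fix $s$. For $2\leq i\leq s$ and each $j$, we can therefore find $j'$ such that every map $K_{s+1}\to Z_{j'}\langle i-1\rangle$ lifts to $Z_j\langle i\rangle$ after projection to $Z_j\langle i-1\rangle$.

By hypothesis, the restriction of the given map to $K_{s+1}$ lifts to every $Z_j$. Start high enough in the tower and apply the last paragraph for $i=2,\dots,s$. The restriction then factors through an $s$-connected space, so it is nullhomotopic on $K_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
If $K$ is $p$-finite, Lemma \ref{lemCover} reduces us to simply-connected $Y$. Since $fq\simeq\ast$, Propositions \ref{propNilpotent} and \ref{propConverge} show that $f$ is phantom.

A general nilpotent $\pi$-finite space $K$ is the product of its finitely many nontrivial localizations $K_{(p)}$, and each $K_{(p)}$ is $p$-finite. The restrictions $f|K_{(p)}$ have finite category, so they are phantom. In particular $f$ is trivial on $\pi_1$, and we may again assume that $Y$ is simply-connected. The inclusion $\bigvee K_{(p)}\to K$ is an integral homology equivalence, so it induces a bijection on homotopy classes of maps into each $Y^{(s)}$. Thus $f$ is phantom.
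\end{proof}

\begin{proof}[Proof of Corollary \ref{corZab}]
(1) It suffices to factor each map $C\to X$, with $C$ a finite complex, through a nilpotent $\pi$-finite space. We induct over a principal refinement of the Postnikov tower. Let $X$ be the fiber of $X'\to K(T,m+1)$, with $T$ a torsion abelian group and $m\geq1$, and suppose $C\to X'$ factors through a nilpotent $\pi$-finite space $K'$. The given lift to $X$ determines a class in $H^{m+1}(K',C;T)$. The pair $(K',C)$ has finitely many cells in each dimension, so this class comes from a finite subgroup $T_0\subseteq T$. Then $C\to X$ factors through the fiber of $K'\to K(T_0,m+1)$.

(2) The homotopy fiber $X_\tau$ of the rationalization of $X$ is a connected nilpotent Postnikov space with torsion homotopy groups. The map $X_\tau\to X$ is a mod $p$ homology equivalence for each $p$. By (1) and Theorem \ref{thmBackground}(4), each composite $X_\tau\to X\to Y\to Y^\wedge_p$ is nullhomotopic. Hence so is $X\to Y^\wedge_p$, and Theorem \ref{thmBackground}(4) applies again.
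\end{proof}

\begin{proof}[Proof of Corollary \ref{corSerre}]
Suppose $p$ is invertible on all but finitely many $\pi_i(Y)$. Then the homotopy fiber $X$ of $Y\to Y[1/p]$ is a connected nilpotent Postnikov space with torsion homotopy groups. The map $X\to Y$ is an isomorphism on mod $p$ homology. By Corollary \ref{corZab}(1) it is also zero on reduced homology, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thmClass}}\label{secClass}

We first show that Hopf invariants of infinite order force essential phantom maps. The reason is that $F_n(Y)$ is a double suspension when $n\geq2$.

\begin{lem}\label{lemDouble}
Let $B$ be connected with finitely generated homology groups, and let $m\geq2$. Every map $g:\s K(\ZZ,m)\to\s^2B$ is zero on homotopy groups.
\end{lem}

\begin{proof}
As $p$ varies, maps $v:\s^2B\to P$ to connected $p$-finite spaces detect the homotopy groups of $\s^2B$. So it suffices to show that $vg\simeq\ast$ for each such $v$.

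Let $K$ be connected and $p$-finite. By Theorem \ref{thmAtomic}, $(\widehat{\s^2B})^K$ is the double suspension of $(\widehat B)^K$, so its first cohomology group vanishes. Its fundamental group is then a pro-$p$ group with no quotient of order $p$, and is trivial. Consequently every composite $\s K\to\s^2B\to P$ is nullhomotopic.

Apply this to the spaces $K=K(\ZZ/p^r,m-1)$, whose colimit maps to $K(\ZZ,m)$ by a mod $p$ homology equivalence. The groups $[\s^2K,P]$ are finite, so there is no $\lim^1$ term, and $vg\simeq\ast$.
\end{proof}

\begin{prop}\label{propHopf}
Let $Y$ be simply-connected of finite type, let $n\geq2$, and let $\sigma$ be a section of $G_n(Y)\to Y$. If $\alpha\in\pi_{m+1}(Y)$ and $H_\sigma(\alpha)$ has infinite order, then $\Ph(K(\ZZ,m),Y)$ is uncountable.
\end{prop}

\begin{proof}
The connectivity of $F_n(Y)$ forces $m\geq2$. Suppose the conclusion fails, so that $\{[K(\ZZ,m),\om Y^{(s)}]\}$ is Mittag-Leffler. Arguing as in \cite{McGRoit}, we extend a multiple of $\alpha$ over $\s K(\ZZ,m)$.

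The class $\alpha$ defines a map $K(\ZZ,m)\to\om Y^{(m+1)}$. The obstructions to lifting it up the Postnikov tower have finite order, because the $k$-invariants of $\om Y$ do. Any cohomology class of finite order on $K(\ZZ,m)$, in positive degree and with finitely generated coefficients, is killed by a self-map of nonzero degree. Indeed, the self-map of degree $p$ is zero on reduced mod $p$ cohomology, and the general case follows from coefficient sequences. So for each $s$, some nonzero multiple of $\alpha$ extends to a map $K(\ZZ,m)\to\om Y^{(s)}$. For large $s$ its projection to $\om Y^{(m+1)}$ lies in the stable image, and thus lifts through the whole tower.

We obtain $g:\s K(\ZZ,m)\to Y$ restricting to $N\alpha$ on the bottom sphere, with $N\neq0$. By naturality, $H_\sigma(g):\s K(\ZZ,m)\to F_n(Y)$ restricts to $NH_\sigma(\alpha)\neq0$. This contradicts Lemma \ref{lemDouble}.
\end{proof}

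For the converse we start with a suspension containing all the required Eilenberg--MacLane spaces. We then correct its rational homotopy type without letting the category exceed $n$.

\begin{prop}\label{propRealize}
In Theorem \ref{thmClass}, (ii) implies (i).
\end{prop}

\begin{proof}
For a map $\varphi:Y\to Q$, let $E(\varphi)$ be the pullback of
\[
G_n(Y)\xrightarrow{G_n(\varphi)}G_n(Q)\xleftarrow{\ \sigma\ }Q.
\]
Replace the composite $E(\varphi)\to G_n(Y)\to Y$ functorially by a fibration. Its fiber $D(\varphi)$ is the homotopy fiber of $F_n(\varphi)$. A section of $E(\varphi)\to Y$ will be called a structure on $\varphi$. If a structure exists, then $\cat(Y)\leq n$.

\medskip\noindent\textbf{Step I.} Choose a homogeneous basis of $\pi_\ast(\om Q)$, in degrees $m_\alpha$. Since $\om Q$ is a product of rational Eilenberg--MacLane spaces, the basis elements extend to maps $K(\ZZ,m_\alpha)\to\om Q$. Their adjoints give
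\[
\varphi:W=\bigvee_\alpha\s K(\ZZ,m_\alpha)\longrightarrow Q.
\]
The space $W$ is simply-connected of finite type, and $\varphi$ is onto on rational homotopy groups.

Let $\tau$ be the section of $G_n(W)\to W$ given by the suspension structure. Since $n\geq2$, Lemma \ref{lemHopfZero} gives $H_\tau=0$. As $H_\sigma$ also vanishes on homotopy groups, every $\beta\in\pi_\ast(W)$ satisfies
\[
G_n(\varphi)\tau\beta=G_n(\varphi)\lambda(\beta)=\lambda(\varphi\beta)=\sigma\varphi\beta.
\]
Now $W$ is rationally a wedge of spheres and $G_n(Q)$ is rational, so $G_n(\varphi)\tau\simeq\sigma\varphi$. Thus $\varphi$ has a structure.

\medskip\noindent\textbf{Step II.} Let $Y$ be simply-connected of finite type, and let $\varphi:Y\to Q$ have a structure. Suppose $\pi_\ast(\varphi)\otimes\QQ$ is onto, and is injective below degree $i\geq2$. Let $\beta\in\pi_i(Y)$ satisfy $\varphi\beta=0$. We claim that for some $N\geq1$, both $\varphi$ and its structure extend over
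\[
Y(N)=Y\cup_{N\beta}e^{i+1}.
\]

Choose an extension $\varphi_1$ over $Y(1)$. Let $\varphi_N$ be its composite with the map $Y(N)\to Y(1)$ that is the identity on $Y$ and has degree $N$ on the new cell. The obstruction to extending the structure over $Y(N)$ is a class $o_N\in\pi_i(D(\varphi_N))$. By naturality, its image in $\pi_i(D(\varphi_1))$ is $No_1$.

By the connectivity estimate of Section \ref{secGanea}, each map $F_n(Y)\to F_n(Y(N))$ is $(i+2n-1)$-connected. So $\pi_i(D(\varphi_N))\to\pi_i(D(\varphi_1))$ is an isomorphism. The same estimate shows that $F_n(\varphi_1)$ is rationally $(i+2n-1)$-connected, so $\pi_i(D(\varphi_1))$ is a torsion group. Taking $N$ to be the order of $o_1$ proves the claim.

\medskip\noindent\textbf{Step III.} Finitely many applications of Step II make $\pi_i(\varphi)\otimes\QQ$ injective. Start from $W$, do this for $i=2,3,\dots$, and let $Y$ be the union. Then $Y$ is simply-connected of finite type, and $Y\to Q$ is a rational equivalence. The structures extend one another, so $\cat(Y)\leq n$. Multiplying the maps $K(\ZZ,m_\alpha)\to\om W\to\om Y$ gives a rational equivalence $\prod K(\ZZ,m_\alpha)\to\om Y$. By Theorem \ref{thmBackground}(3), $Y$ is phantom-free.
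\end{proof}

\begin{proof}[Proof of Theorem \ref{thmClass}]
Assume (i). Theorem \ref{thmSchwass} shows that $n\geq2$. Choose a section $\sigma$ of $G_n(Y)\to Y$. By Proposition \ref{propHopf} all values of $H_\sigma$ on $\pi_\ast(Y)$ have finite order, so the rationalization of $\sigma$ satisfies (ii). The converse is Proposition \ref{propRealize}. The last assertion follows from Lemma \ref{lemHopfZero}, since $\cat(Q)\geq1$.
\end{proof}

\section{Examples}\label{secExamples}

The first two examples concern Question \ref{queSchwass}. The last two show that Theorem \ref{thmMain} is sharp.

\begin{ex}\label{exCounter}
The space $\s\CP^\infty$ is rationally $S^3\vee S^5\vee S^7\vee\cdots$. Coning off integral representatives of all these spheres but the first gives a finite type space
\[
Y=\s\CP^\infty\cup e^6\cup e^8\cup\cdots
\]
of category at most two, rationally equivalent to $S^3$. The map $\CP^\infty\to\om Y$ is a rational equivalence, so $Y$ is phantom-free.

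For any $n\geq2$, let $Q$ be the rationalization of $(S^3)^n$. Then $\cat(Q)=n$. Every Hopf invariant vanishes on $\pi_\ast(Q)$, because $\pi_3(F_n(Q))=0$. Proposition \ref{propRealize} gives a phantom-free model $Y$, whose category is exactly $n$ by its rational cup length.

This space receives no essential phantom map from \emph{any} domain. It is obtained from a wedge of $n$ copies of $\s\CP^\infty$ by attaching cells of dimension at least six, so $\om Y\to K(\ZZ^n,2)$ has a section. Therefore a map into $Y\langle3\rangle$ is nullhomotopic as soon as it becomes so in $Y$. A phantom map into $Y$ thus lifts to a phantom map into $Y\langle3\rangle$. That space has finite homotopy groups, so the lift is nullhomotopic by Theorem \ref{thmBackground}(4).
\end{ex}

\begin{ex}
Let $Q$ be the rationalization of $\CP^n$, $n\geq2$, and let $c:Q\to K(\QQ,2)$ be the first Postnikov map. Then $G_n(K(\QQ,2))\simeq Q$. For any section $\sigma$ of $G_n(Q)\to Q$, the composite $G_n(c)\sigma$ is an isomorphism on $\pi_2$, and hence an equivalence. A nonzero class $\alpha\in\pi_{2n+1}(Q)$ therefore has $G_n(c)\sigma\alpha\neq0$, whereas $G_n(c)\lambda(\alpha)=\lambda(c\alpha)=0$. So $H_\sigma(\alpha)\neq0$.

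By Proposition \ref{propHopf}, every simply-connected, finite type space of category $n$ with the rational homotopy type of $\CP^n$ receives uncountably many phantom maps from $K(\ZZ,2n)$. By Theorem \ref{thmClass}, there is such a space of category $n+1$ that is phantom-free.
\end{ex}

\begin{ex}\label{exSharp}
The universal phantom map $\mathbb{R}\mathrm{P}^\infty\to\bigvee_s\s\mathbb{R}\mathrm{P}^s$ is essential \cite{GrayMcG}, and its target has category one. So the maps in Theorem \ref{thmMain} need not be nullhomotopic. The identity of $\s\mathbb{R}\mathrm{P}^\infty$ shows that the domain cannot be suspended. The rationalization $K(\ZZ,3)\to K(\QQ,3)$, whose target is a rational sphere, shows that Corollary \ref{corZab}(2) needs a finiteness hypothesis on $Y$.
\end{ex}

\begin{ex}\label{exGroups}
For any finite group $G$, a map $f:BG\to Y$ has finite category if and only if its restriction to each Sylow subgroup is phantom. One direction is Theorem \ref{thmMain}. For the other, $G$ acts on a finite-dimensional contractible complex $E$ with stabilizers of prime power order \cite[Proposition 3.1]{LN}. So $BG\simeq E_{hG}$ is covered by $\dim E+1$ open sets, each equivalent to a disjoint union of classifying spaces of such subgroups. On each of these sets $f$ has category at most one.

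Such a map need not be phantom. Let $G=\Sigma_4$, let $i:S\to G$ be a dihedral Sylow $2$-subgroup, and let $C$ be the cofiber of $BS\vee B\ZZ/3\to BG$. The quotient map $f:BG\to C$ has finite category, and $C$ is simply-connected with finite homotopy groups. Suppose $f$ is phantom. Then it is nullhomotopic, so $\s Bi$ has a section $r$ after $2$-profinite completion. We work in the $2$-profinite category from now on.

For a finite $2$-group $P$, Theorem \ref{thmAtomic} gives $H_1((\s Z)^{BP};\FF_2)\cong\widetilde H_0(Z^{BP};\FF_2)$. A map $g:\s BP\to\s Z$ is a loop in $(\s Z)^{BP}$, so it has a class $[g]$ in the latter group. This class is natural in $P$ and $Z$. For a suspended map it is the class of the original map, modulo that of the constant map. Write
\[
[r\circ\s Bi]=\sum_\theta a_\theta[\theta],
\]
where $\theta$ runs over the conjugacy classes of nontrivial endomorphisms of $S$.

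Let $\iota:V\to S$ be the four-group that is normal in $G$, and let $\rho$ be an automorphism of $V$ of order three. Since $i\iota$ and $i\iota\rho$ are conjugate in $G$, we have $\sum a_\theta[\theta\iota]=\sum a_\theta[\theta\iota\rho]$. As $V$ contains the center of $S$, the map $\theta\iota$ is injective only when $\theta$ is an automorphism. There are two classes of automorphisms, $1$ and $\tau$, and $\iota,\iota\rho,\tau\iota,\tau\iota\rho$ are pairwise nonconjugate in $S$. Hence $a_1=a_\tau=0$.

On the other hand, $r$ is a section, so $[i\iota]=\sum a_\theta[i\theta\iota]$. Thus $i\iota$ lies in the same component of $(\widehat{BG})^{BV}$ as some noninjective homomorphism. This is impossible: the class $w_3$ of the standard three-dimensional representation of $G$ is nonzero on $V$, and it vanishes on every subgroup of order at most two. So $f$ is not phantom.
\end{ex}

\begin{thebibliography}{99}

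\bibitem{Anderson} D.~W. Anderson, \emph{A generalization of the Eilenberg--Moore spectral sequence}, Bull. Amer. Math. Soc. 78 (1972), 784--786.

\bibitem{BH} I. Berstein and P.~J. Hilton, \emph{Category and generalized Hopf invariants}, Illinois J. Math. 4 (1960), 437--451.

\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{CLOT} O. Cornea, G. Lupton, J. Oprea and D. Tanr\'e, \emph{Lusternik--Schnirelmann category}, Math. Surveys Monogr. 103, Amer. Math. Soc., 2003.

\bibitem{FHLT} Y. F\'elix, S. Halperin, J.-M. Lemaire and J.-C. Thomas, \emph{Mod $p$ loop space homology}, Invent. Math. 95 (1989), 247--262.

\bibitem{Goodwillie} T.~G. Goodwillie, \emph{A remark on the homology of cosimplicial spaces}, J. Pure Appl. Algebra 127 (1998), 167--175.

\bibitem{GrayMcG} B. Gray and C.~A. McGibbon, \emph{Universal phantom maps}, Topology 32 (1993), 371--394.

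\bibitem{Iriye} K. Iriye, \emph{On phantom maps into suspension spaces}, J. Math. Kyoto Univ. 43 (2003).

\bibitem{Iwase} N. Iwase, \emph{$A_\infty$-method in Lusternik--Schnirelmann category}, Topology 41 (2002), 695--723.

\bibitem{Lannes} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992), 135--244.

\bibitem{LN} I.~J. Leary and B.~E.~A. Nucinkis, \emph{On groups acting on contractible spaces with stabilizers of prime power order}, J. Group Theory 13 (2010); arXiv:0903.1189.

\bibitem{Lurie} J. Lurie, \emph{Topics in algebraic topology: the Sullivan conjecture}, lecture notes for course 18.917, MIT OpenCourseWare, 2007.

\bibitem{Handbook} C.~A. McGibbon, \emph{Phantom maps}, Handbook of algebraic topology, North-Holland, 1995, 1209--1257.

\bibitem{McGMoller} C.~A. McGibbon and J.~M. M\o ller, \emph{On spaces with the same $n$-type for all $n$}, Topology 31 (1992), 177--201.

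\bibitem{McGRoit} C.~A. McGibbon and J. Roitberg, \emph{Phantom maps and rational equivalences}, Amer. J. Math. 116 (1994), 1365--1379.

\bibitem{Miller} H. Miller, \emph{The Sullivan conjecture on maps from classifying spaces}, Ann. of Math. 120 (1984), 39--87.

\bibitem{Morel} F. Morel, \emph{Ensembles simpliciaux profinis et interpr\'etation g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France 124 (1996), 347--373.

\bibitem{Podkorytov} S.~S. Podkorytov, \emph{On homotopy invariants of finite degree}, J. Math. Sci. 212 (2016).

\bibitem{Rector} D.~L. Rector, \emph{An unstable Adams spectral sequence}, Topology 5 (1966), 343--346.

\bibitem{Schwass} J. Schwass, \emph{On phantom maps into co-H-spaces}, Algebr. Geom. Topol. 17 (2017), 847--867.

\bibitem{SchwassFin} J. Schwass, \emph{Phantom maps and finiteness conditions}, arXiv:1512.00357.

\bibitem{Serre} J.-P. Serre, \emph{Cohomologie modulo $2$ des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. 27 (1953), 198--232.

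\bibitem{Shipley} B.~E. Shipley, \emph{Convergence of the homology spectral sequence of a cosimplicial space}, Amer. J. Math. 118 (1996), 179--207.

\bibitem{Strom} J. Strom, \emph{Finite-dimensional spaces in resolving classes}, Fund. Math. 217 (2012), 171--187.

\bibitem{Sullivan} D. Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. 100 (1974), 1--79.

\bibitem{Zabrodsky} A. Zabrodsky, \emph{On phantom maps and a theorem of H. Miller}, Israel J. Math. 58 (1987), 129--143.

\end{thebibliography}

\end{document}
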